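\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.0in]{geometry}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newcommand{\el}[2]{\langle #1,#2\rangle}

\title{\bf Tight Bounds For Recognizing Sparse Point Visibility Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that point visibility graphs with $n$ vertices, $m$ edges and average degree $d$ can be recognized and reconstructed in $O(n+m)+d^{O(d)}$ time. Under the Exponential Time Hypothesis, no algorithm recognizes them in $d^{o(d)}n^{O(1)}$ time, and the threshold for polynomial time recognition lies at $m=\Theta(n\log n/\log\log n)$. We extend the characterization and the linear time algorithm of Ghosh and Roy from planar graphs to all graphs that exclude a fixed complete bipartite subgraph. We also show that recognition is NP-complete for graphs of minimum degree three.
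\end{abstract}

\section{Introduction}

Two points of a finite set in the plane \emph{see} each other if the open segment between them avoids the set. A point of the set lying on that segment is a \emph{blocker} of the pair. Joining all pairs that see each other gives the \emph{point visibility graph} (PVG) of the set, and the set is a \emph{visibility embedding} of this graph. The \emph{recognition} problem asks whether a given graph $G$ is a PVG, the \emph{reconstruction} problem asks for an embedding, and the \emph{characterization} problem asks for a description of the graphs that have one. Throughout, $G$ has $n$ vertices and $m$ edges, it is given by adjacency lists, and $d=\max\{2,2m/n\}$.

\medskip\noindent
Ghosh and Roy \cite{gr} solved all three problems for planar graphs. Extending work of Eppstein, they described the planar PVGs by six infinite families and five further graphs, and obtained a linear time algorithm. They also placed the general recognition problem in PSPACE by reducing it to the existential theory of the reals. (A recent preprint \cite{ch2026}, not used here, places that theory in the counting hierarchy.) Roy \cite{roy} then proved that recognition is NP-hard, and Cardinal and Hoffmann \cite{ch} proved that it is complete for the existential theory of the reals. These results leave open where, between planar graphs and arbitrary graphs, the problem becomes hard.

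\medskip\noindent
Here we locate this boundary, in terms of both the average degree and the minimum degree. Our lower bounds on running time assume the Exponential Time Hypothesis (ETH) \cite{ipz}, which says that for some $c>0$, 3-SAT on $N$ variables cannot be solved in $O(2^{cN})$ time.

\medskip\noindent
Sect.~2 gives two conditions on a graph that force the shape of all its embeddings. In Sect.~3, we show that under ETH, recognition is possible neither in $d^{o(d)}n^{O(1)}$ time nor in $2^{o(n)}$ time (Theorem~\ref{lower}). The reductions of \cite{ch,roy} use an unbounded number of rays from an apex, whereas ours uses three. As a result, recognition is NP-complete for graphs of minimum degree at most $\delta$ for every fixed $\delta\ge3$, while it takes linear time for $\delta\le2$ (Theorem~\ref{mindeg}).

\medskip\noindent
In Sect.~4, we characterize sparse PVGs (Theorem~\ref{char}) and give a recognition and reconstruction algorithm for arbitrary graphs that runs in $O(n+m)+d^{O(d)}$ time (Theorem~\ref{alg}). This matches the first lower bound. It yields linear time on every proper minor-closed class, and polynomial time for graphs with $O(n\log n/\log\log n)$ edges. Under ETH, the latter bound cannot be raised by any factor tending to infinity (Corollary~\ref{threshold}). Sect.~5 lists the questions that remain.

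\section{Properties of visibility embeddings}

We begin with embeddings in which most points lie on one line. We need the following theorem of Beck \cite{beck}, with the constant of Payne and Wood \cite{pw}.

\begin{theorem}[\cite{beck,pw}]\label{beck}
A set of $n$ points with at most $n-k$ on any line determines at least $nk/98$ lines.
\end{theorem}

\noindent
The degree comparison in the next proof appears in \cite{gr,roy}. Roy used it to show that a line which misses $k$ points and contains at least $(k+3)^2$ points is preserved in all embeddings.

\begin{lemma}\label{line}
Let $G$ be a PVG with $n>100d$. In every visibility embedding of $G$, there is a line $\ell$ such that the points outside $\ell$ are exactly the vertices of degree greater than $n/2$. There are at most $2d$ such vertices.
\end{lemma}
\begin{proof}
Let $\ell$ contain as many points as possible, and let $k$ points lie outside it. Every line determined by the points contains an edge. So $nk/98\le m\le dn/2$, which gives $k+2\le 50d<n/2$. A point on $\ell$ has degree at most $k+2$. A point outside $\ell$ has a neighbour in the direction of each point of $\ell$, so its degree is at least $n-k>n/2$. Finally, $kn/2\le 2m$ gives $k\le2d$.
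\end{proof}

\noindent
Next we consider embeddings on three rays. Let $A,B,C$ be disjoint finite linearly ordered sets, and let $M\subseteq A\times C$ be a nonempty set of \emph{marked} pairs. Form a graph on $A\cup B\cup C$ and one more vertex $p$ as follows. Join consecutive elements within each set, join $p$ to the largest element of each set, and join any two vertices from different sets unless they form a marked pair. A vertex of $A\cup B\cup C$ that lies in no marked pair is a \emph{guard}. We call the graph a \emph{tripod} if each of $A,B,C$ has at least seven guards. A tripod has minimum degree three, and it is 6-colourable, using two colours for each set.

A \emph{numbering} of a tripod consists of increasing maps $f:A\to\mathbb R$, $g:B\to\mathbb R$ and $h:C\to\mathbb R$ such that
\[
(a,c)\in M\iff f(a)+h(c)\in g(B).
\]
Here and below, increasing means strictly increasing.

\begin{lemma}\label{tripod}
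A tripod is a PVG if and only if it has a numbering.
\end{lemma}
\begin{proof}
Given a numbering, add a large constant to $f$ and $h$, and twice that constant to $g$, so that all values are positive. Put $p$ at the origin, and put $a\in A$, $b\in B$, $c\in C$ at
\begin{equation}\label{coords}
\Big(\frac1{f(a)},0\Big),\qquad \Big(\frac1{g(b)},\frac1{g(b)}\Big),\qquad \Big(0,\frac1{h(c)}\Big).
\end{equation}
The segment $ac$ meets the diagonal at the point with both coordinates $1/(f(a)+h(c))$. So exactly the marked pairs of $A\times C$ are blocked, and we have a visibility embedding.

Conversely, consider any visibility embedding. As $p$ has degree three, the other points lie on three rays from $p$, and the points of each ray induce a path. Some ray contains three guards of $A$. This ray contains no vertex of $B\cup C$, since such a vertex would have three neighbours on it. The same argument applies to $B$ and to $C$. Hence the three rays carry exactly $A$, $B$ and $C$, each in decreasing order away from $p$.

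The rays of $A$ and $C$ are not opposite, because their guards see each other. A marked pair has a blocker, so the ray of $B$ lies inside the convex angle between them. After an affine transformation, the points have the form (\ref{coords}), and this defines a numbering.
\end{proof}

\section{Lower bounds for the recognition problem}

In this section we reduce 3-colouring to the recognition of tripods, through two arithmetic problems. We repeatedly use the fact that an increasing sequence of $r$ elements of an $r$-element set of reals lists that set in order, and we refer to this as \emph{counting}. Cardinal and Hoffmann \cite{ch} identify the blockers in their fans by a similar argument.

\medskip\noindent
An \emph{addition table} consists of a finite linearly ordered set $Z$ with least element $0$, a subset $Y\ni0$ with $|Y|\ge7$, subsets $Y_0,\dots,Y_K$ of $Y$ called \emph{classes}, and relations $S_0,\dots,S_K\subseteq Z\times Y$. We require that $Y_{K-1}=Y_K=Y$, and that for all $k$ and all $y\in Y$,
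\[
S_k\subseteq S_K,\qquad (y,0)\in S_K,\qquad (0,y)\in S_k\iff y\in Y_k .
\]
A \emph{realization} of the table is an increasing map $\varphi:Z\to\mathbb R$ with $\varphi(0)=0$ such that
\[
(z,y)\in S_k\iff \varphi(z)+\varphi(y)\in\varphi(Y_k)\qquad(z\in Z,\ y\in Y,\ 0\le k\le K).
\]

\begin{lemma}\label{table}
For every addition table there is a number $n_0=|Z|+O(K|Y|)$ with the following property. For any $n\ge n_0$, one can construct in $n^{O(1)}$ time a tripod with $n$ vertices and $d=O(K|Y|)$, which is a PVG if and only if the table has a realization.
\end{lemma}
\begin{proof}
Take disjoint copies of the following sets of pairs, each ordered lexicographically:
\begin{align*}
A&=\{[0,z]:z\in Z\}\cup\{[i,0]:1\le i\le K\},\\
B&=\{[k,y]:0\le k\le K,\ y\in Y_k\},\\
C&=\{[j,y]:-K\le j\le K,\ y\in Y\}.
\end{align*}
Mark $([i,z],[j,y])\in A\times C$ if $0\le i+j\le K$ and $(z,y)\in S_{i+j}$. Append seven guards at the top of $C$, and at least seven at the top of $A$, so that the tripod has $n$ vertices. Since $A$ induces a path and only $O(K|Y|)$ vertices lie outside $A$, we have $d=O(K|Y|)$. By Lemma~\ref{tripod}, it suffices to show that a numbering exists if and only if a realization does.

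Given a realization $\varphi$, scale it to take values in $[0,1/2)$. Give each pair $[j,z]$ the number $j+\varphi(z)$, and give the appended guards sufficiently large numbers. This is a numbering.

Conversely, let $f,g,h$ be a numbering. By translating and scaling, assume that $f[0,0]=h[0,0]=0$ and $g[K,0]-g[K-1,0]=1$. Fix $i$ with $0\le i\le K$. As $[k,y]$ runs through $B$, the pairs $([i,0],[k-i,y])$ are marked and have increasing sums. By counting,
\begin{equation}\label{row}
f[i,0]+h[k-i,y]=g[k,y]\qquad\text{for all }[k,y]\in B.
\end{equation}
Comparing (\ref{row}) for $i$ and $[K-1,0]$ with (\ref{row}) for $i+1$ and $[K,0]$ gives $f[i+1,0]-f[i,0]=1$. So $f[i,0]=i$. Taking $k=K$ in (\ref{row}) now gives $h[j,y]=j+h[0,y]$ for $0\le j\le K$ and $y\in Y$. Taking $i=0$ then gives $g[k,y]=k+h[0,y]$.

Next, list the pairs $([0,0],[k,y])$ for $[k,y]\in B$ with $k<K$, followed by the pairs $([0,y],[K,0])$ for $y\in Y$. These are again $|B|$ marked pairs with increasing sums. So $f[0,y]+K=g[K,y]$, that is, $f[0,y]=h[0,y]$ for $y\in Y$.

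Put $\varphi(z)=f[0,z]$. Its values lie in $[0,1)$ because $f[1,0]=1$. For $0\le k\le K$, the pair $([0,z],[k,y])$ shows that
\begin{equation}\label{carry}
(z,y)\in S_k\iff k+\varphi(z)+\varphi(y)\in\bigcup_{j=0}^K\big(j+\varphi(Y_j)\big).
\end{equation}
Thus $\varphi(z)+\varphi(y)\in\varphi(Y_k)$ implies $(z,y)\in S_k$. Suppose conversely that $(z,y)\in S_k$. Then $(z,y)\in S_K$, and (\ref{carry}) for $K$ gives $\varphi(z)+\varphi(y)<1$. Now (\ref{carry}) for $k$ gives $\varphi(z)+\varphi(y)\in\varphi(Y_k)$. Hence $\varphi$ is a realization.
\end{proof}

\noindent
Observe that the elements of $Z\setminus Y$ do not enter the bound on $d$. We use them to impose many constraints on a few unknowns.

An instance of \emph{Sum Avoidance} consists of integers $2\le q\le\kappa$ and sets $P,P',F\subseteq\{0,1,\dots,\kappa^2\}$. The sets $P$ and $P'$ are nonempty, have at most $\kappa$ elements each, and consist of multiples of $2q^2$. A \emph{choice} selects numbers
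\[
x_\alpha\in\alpha+\{0,1,\dots,q-1\}\quad(\alpha\in P),\qquad
y_\beta\in\beta+\{q,2q,\dots,q^2\}\quad(\beta\in P').
\]
It is a \emph{solution} if $x_\alpha+y_\beta\notin F$ for all $\alpha$ and $\beta$.

\begin{lemma}\label{avoid}
Given an instance of Sum Avoidance, one can construct in $\kappa^{O(1)}$ time an addition table with $K=11$, $|Y|=O(\kappa)$ and $|Z|=|Y|+|F|$, which has a realization if and only if the instance has a solution.
\end{lemma}
\begin{proof}
Put $\sigma=4\kappa+2$ and $\Lambda=\kappa\sigma$. Write $\el{\lambda}{t}$ for the integer $30\kappa^2\lambda+t$, and call $\lambda$ its \emph{level} and $t$ its \emph{position}. Fix any choice, and let $Y$ consist of the following integers.
\[
\begin{array}{c|l}
\text{level}&\text{positions}\\\hline
0&0,\ 1,\ 4,\ 4q,\ \sigma\\
1&0,1,\dots,\sigma\\
3&0,\sigma,\dots,\kappa\sigma\\
4&0,\sigma,\dots,\kappa\sigma\\
5&4\alpha\ \ (\alpha\in P),\qquad \Lambda-1-4\beta\ \ (\beta\in P')\\
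11&-4x_\alpha\ \ (\alpha\in P)\\
14&4y_\beta+1\ \ (\beta\in P')\\
16&-4i\ \ (0\le i<q)\\
19&\Lambda+4qj\ \ (0\le j\le q)
\end{array}
\]
Let $L_\lambda$ be the set of elements of $Y$ of level $\lambda$. Denote the elements of $L_{11}$ and $L_{14}$ by $u_\alpha$ and $v_\beta$. Obtain $Z$ from $Y$ by adding $w_e=\el{3}{4e+1}$ for each $e\in F$. The twelve classes are the nine sets $L_\lambda$, the singleton $\{\el{19}{\Lambda}\}$, and $Y$ taken twice. Let $S_k$ consist of all pairs in $Z\times Y$ whose sum lies in the class $Y_k$, \emph{except} that all pairs $(w_e,u_\alpha)$ are left out. This is an addition table of the stated size.

\medskip\noindent
\emph{The table does not depend on the choice.} All positions have absolute value at most $9\kappa^2$. So the elements are ordered by level and then by position, and in an equation $z+z'=z''$ both the levels and the positions must add up. The order within $L_{11}$ and $L_{14}$ depends only on $P$ and $P'$. Up to the order of the summands, an equation with $z''\in Y$ that involves level 11 or 14 has one of the following forms.
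\begin{enumerate}
\item \emph{Levels $0+11=11$ or $0+14=14$.} Distinct elements of $L_{11}$, or of $L_{14}$, differ by a multiple of 4 greater than $4q$. Since $4\nmid\sigma$, the summand of level 0 must be $0$.
\item \emph{Levels $5+11=16$.} By parity and the spacing of $P$, the only element that can be added to $u_\alpha$ is $\el{5}{4\alpha}$. For every choice, this sum lies in $L_{16}$.
\item \emph{Levels $5+14=19$.} Similarly, the only element that can be added to $v_\beta$ is $\el{5}{\Lambda-1-4\beta}$. For every choice, this sum lies in $L_{19}$ and is not $\el{19}{\Lambda}$.
\item \emph{Levels $3+11=14$.} By parity, the equation is $w_e+u_\alpha=v_\beta$. It holds exactly when $e=x_\alpha+y_\beta$.
\end{enumerate}
The pairs of the last form were left out, so all choices give the same table. Moreover, if the choice is a solution, then no equation of the last form holds, and the integers above are themselves a realization.

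\medskip\noindent
\emph{A realization preserves the fixed positions.} Let $\varphi$ be a realization, scaled so that $\varphi(1)=1$. We show that there are reals $\theta_\lambda$ such that
\begin{equation}\label{rigid}
\varphi\el{\lambda}{t}=\theta_\lambda+t\qquad\text{for all }\el{\lambda}{t}\in Z\text{ with }\lambda\ne11,14.
\end{equation}
Suppose that a class is an arithmetic progression $a_0<\dots<a_r$ with difference $s\in L_0$. The $r$ numbers $\varphi(a_i)+\varphi(s)$ with $i<r$ lie in the image of this class and exceed $\varphi(a_0)$. By counting, $\varphi(a_{i+1})=\varphi(a_i)+\varphi(s)$. With $s=1$, this proves (\ref{rigid}) on $L_1$.

For $s\in L_0$ and $0\le t\le\sigma$, the class $L_1$ now shows that $\varphi(s)+t\in\{0,\dots,\sigma\}$ if and only if $s+t\le\sigma$. Hence $\varphi(s)=s$. The argument for progressions then proves (\ref{rigid}) on $L_3$, $L_4$, $L_{16}$ and $L_{19}$. The equation $L_3+\el10=L_4$, and the equation $\el{3}{\Lambda}+\el{16}{0}=\el{19}{\Lambda}$ for the singleton class, give
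\begin{equation}\label{theta}
\theta_3+\theta_1=\theta_4,\qquad \theta_3+\theta_{16}=\theta_{19}.
\end{equation}
Put $\theta_5=\theta_1+\theta_4$. The positions in $L_5$ lie in $[0,\Lambda]$, so $L_5\subseteq L_1+L_4$. Hence $\theta_5+t\in\varphi(L_5)$ for every position $t$ in $L_5$, and counting proves (\ref{rigid}) on $L_5$.

It remains to treat $w_e$. Its position $t=4e+1$ is odd and less than $\Lambda$, so $(j-1)\sigma<t<j\sigma$ for some $1\le j\le\kappa$. As $\varphi$ is increasing, $t'=\varphi(w_e)-\theta_3$ lies in the same open interval. Since $w_e+\el{1}{j\sigma-t}\in L_4$, the first equation of (\ref{theta}) shows that $t'-t$ is a multiple of $\sigma$. So $t'=t$, and (\ref{rigid}) is proved.

\medskip\noindent
\emph{A realization gives a solution.} By (\ref{rigid}), the pairs in items 2 and 3 show that for some choice $(x'_\alpha),(y'_\beta)$,
\[
\varphi(u_\alpha)=\theta_{16}-\theta_5-4x'_\alpha,\qquad
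\varphi(v_\beta)=\theta_{19}-\theta_5+4y'_\beta+1 .
\]
Here $y'_\beta=\beta$ is excluded by the singleton class. If $x'_\alpha+y'_\beta=e\in F$, then (\ref{rigid}) and (\ref{theta}) give $\varphi(w_e)+\varphi(u_\alpha)=\varphi(v_\beta)\in\varphi(Y)$. This is impossible because $(w_e,u_\alpha)\notin S_K$. So this choice is a solution.
\end{proof}

\noindent
The next lemma stores the colours of $b$ vertices in each unknown. Its proof involves no visibility and is given in the appendix.

\begin{lemma}\label{colour}
Let $b$ and $s$ be positive integers with $9^b\le s$, and let $D$ be a graph with at most $bs^5$ vertices and maximum degree at most four. One can construct in $s^{O(1)}$ time an instance of Sum Avoidance with $\kappa=O(s^5)$ and $|F|=O(9^b\,bs^5)$, which has a solution if and only if $D$ is 3-colourable.
\end{lemma}

\begin{corollary}\label{reduction}
Let $D$ be a graph with $N$ vertices and maximum degree at most four, where $N$ is sufficiently large. One can construct, in $(n+N)^{O(1)}$ time, a tripod on $n$ vertices that is a PVG if and only if $D$ is 3-colourable, with either of the following properties.
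\begin{enumerate}
\item[(i)] $n=O(N)$.
\item[(ii)] $n$ is any prescribed integer with $n\ge N^2$, and $d=O(N/\log N)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Lemmas~\ref{colour}, \ref{avoid} and \ref{table} with $s=\lceil (N/b)^{1/5}\rceil$. For (i), take $b=1$, so that $\kappa$ and $|F|$ are $O(N)$. For (ii), take $b=\lfloor\frac16\log_9N\rfloor$. Then $9^b\le N^{1/6}\le s$, $\kappa=O(N/\log N)$ and $|F|=O(N^{7/6})$.
\end{proof}

\noindent
For graphs of maximum degree four, 3-colouring is NP-complete \cite{gjs}. Under ETH, there is an $\varepsilon_0>0$ such that it cannot be solved in $O(2^{\varepsilon_0N})$ time \cite[Lemma 1]{cygan}.

\begin{theorem}\label{lower}
Assume ETH. There is a constant $c>0$ such that point visibility graphs can be recognized neither in $d^{cd}n^{O(1)}$ time nor in $O(2^{cn})$ time. This holds even for 6-colourable graphs of minimum degree three.
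\end{theorem}
\begin{proof}
For the first bound, use Corollary~\ref{reduction}(ii) with $n=N^2$, where $d\log d=O(N)$. For the second, use Corollary~\ref{reduction}(i). If $c$ is small enough, either algorithm would solve 3-colouring in $O(2^{\varepsilon_0N})$ time.
\end{proof}

\noindent
For the upper bounds we use the following result from real algebraic geometry.

\begin{theorem}[{\cite[Chapter 13]{bpr}}]\label{signs}
Consider $s\ge2$ polynomials of degree at most $\Delta$ in $v$ real variables, with integer coefficients of at most $\tau$ bits. They take $(s\Delta)^{O(v)}$ distinct sign vectors. These vectors can be listed, each with a real algebraic point attaining it, in $(s\Delta)^{O(v)}\tau^{O(1)}$ time.
\end{theorem}

\begin{theorem}\label{mindeg}
For graphs of minimum degree at most $\delta$, the recognition problem can be solved in linear time if $\delta\le2$, and is NP-complete for every fixed $\delta\ge3$.
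\end{theorem}
\begin{proof}
Let $p$ be a vertex of minimum degree. In any embedding, the other points lie on at most $\delta$ rays from $p$.

Let $\delta\le2$. Then $G$ is a PVG if and only if it is a path, or $G-p$ consists of two induced paths that start at the two neighbours $a,b$ of $p$ and are completely joined to each other. In the second case, $a$ and $b$ have at most two common neighbours in $G-p$. The path of $a$ consists of $a$, its non-neighbours and at most one of these common neighbours. So at most three partitions have to be checked, each in linear time.

Let $\delta\ge3$. Hardness follows from Corollary~\ref{reduction}. For membership in NP, suppose that $G$ is a PVG other than a path. Take an embedding with $p$ at the origin, and write the other points as $u_{r(i)}/t_i$, where $u_1,\dots,u_\delta\in\mathbb R^2$ and $t_i>0$. The orientation of a triple containing $p$ does not depend on $t$. The orientation of any other triple is the sign of the determinant with rows $(u_{r(i)},t_i)$, which is a linear form in $t$.

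Keep $u$ fixed. Require each form to be $0$, at least $1$, or at most $-1$, according to its sign in the embedding, and require $t_i\ge1$ for all $i$. The resulting polyhedron is nonempty, by scaling. It contains no line, so it has a vertex. For points that are not all collinear, the orientations determine both distinctness and betweenness. Hence this vertex also gives an embedding of $G$.

The certificate consists of $p$, the map $r$, and $n-1$ linearly independent constraints that are tight at the vertex. By Cramer's rule, these constraints express each $t_i$ as a rational function of $u$ of degree $O(n)$. As there are only $2\delta$ variables, these functions can be computed in polynomial time. By Theorem~\ref{signs}, one can then decide in polynomial time whether, for some $u$, the points are well defined, distinct, and have visibility graph $G$.
\end{proof}

\section{Sparse point visibility graphs}

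In this section we characterize the embeddings described by Lemma~\ref{line} and derive the algorithm. Let $\ell$ be the $x$-axis, and let $Q=(p_1,\dots,p_k)$ be distinct points outside $\ell$. A point of $\ell$ is \emph{critical} if it is collinear with two points of $Q$. Let $t_1<\dots<t_r$ be the critical points, so that $r\le\binom k2$. They divide $\ell$ into $r+1$ open \emph{gaps}. The \emph{pattern} of $Q$ consists of the following data, and we call $k$ its \emph{order}.
\begin{enumerate}
\item The visibility graph $G_Q$ of $Q$ alone, on the vertex set $\{1,\dots,k\}$.
\item For each $j$, the set $H_j$ of indices $i$ such that the open segment $p_it_j$ contains a point of $Q$.
\item For each $j$, the set $X_j$ of edges of $G_Q$ that pass through $t_j$.
\end{enumerate}

A pattern and a set $J\subseteq\{1,\dots,r\}$ define a \emph{family} of graphs. To obtain a member, choose integers $n_0,\dots,n_r\ge0$, write down the word
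\begin{equation}\label{word}
\emptyset^{\,n_0}\,H_1\,\emptyset^{\,n_1}\,H_2\cdots H_r\,\emptyset^{\,n_r}
\end{equation}
whose letters are sets, and erase the letter $H_j$ for each $j\notin J$. Take a path with one vertex for each remaining letter, together with the graph $G_Q-\bigcup_{j\in J}X_j$. Join each vertex of the path to all $i\in\{1,\dots,k\}$ that do not belong to its letter.

\begin{lemma}\label{family}
The visibility graphs obtained by adding finitely many points of $\ell$ to $Q$ are exactly the members of the families defined by the pattern of $Q$.
\end{lemma}
\begin{proof}
Let $J$ record the occupied critical points, and let $n_0,\dots,n_r$ count the points in the gaps. All values of these parameters can occur. The points on $\ell$ induce a path. A segment from $\ell$ to $Q$ can be blocked only by a point of $Q$, and then its endpoint on $\ell$ is critical. An edge of $G_Q$ is destroyed exactly when it passes through an occupied critical point.
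\end{proof}

\begin{lemma}\label{list}
For $k\ge2$, there are $k^{O(k)}$ patterns of order $k$. They can be listed, each with a tuple $Q$ having that pattern, in $k^{O(k)}$ time.
\end{lemma}
\begin{proof}
Let $p_i=(x_i,y_i)$. If $y_i\ne y_j$, the line $p_ip_j$ meets $\ell$ at $t_{ij}=(x_iy_j-x_jy_i)/(y_j-y_i)$. Consider the polynomials $y_i$, $x_i-x_j$ and $y_i-y_j$, the orientation determinants of all triples, and the numerators of all differences $t_{ij}-t_{i'j'}$.

Their signs determine whether the points are distinct and outside $\ell$. They also determine $G_Q$, and the order and coincidences of the $t_{ij}$. The point $p_j$ blocks $p_i$ from $t_{ij}$ exactly when $y_j$ is strictly between $0$ and $y_i$, and the segment $p_ip_j$ contains $t_{ij}$ exactly when $y_iy_j<0$. So the signs determine the pattern. Apply Theorem~\ref{signs} to these $O(k^4)$ polynomials of bounded degree in $2k$ variables.
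\end{proof}

\begin{theorem}\label{char}
\begin{enumerate}
\item[(i)] A graph with $n>100d$ is a PVG if and only if it belongs to a family of order at most $2d$.
\item[(ii)] Fix $1\le s\le t$. A sufficiently large graph with no $K_{s,t}$ subgraph is a PVG if and only if it belongs to a family of order at most $s-1$.
\end{enumerate}
Thus, among graphs of bounded average degree or with no $K_{s,t}$ subgraph, the PVGs are characterized by finitely many infinite families and finitely many particular graphs.
\end{theorem}
\begin{proof}
Every member of a family is a PVG by Lemma~\ref{family}, and (i) follows from Lemma~\ref{line}.

For (ii), a graph with no $K_{s,t}$ subgraph has $o(n^2)$ edges \cite{kst}. So Lemma~\ref{line} applies to a large PVG of this kind, and gives a line $\ell$ with more than $n/2$ points. Suppose that at least $s$ points lie outside $\ell$, and select the $s$ nearest to $\ell$, breaking ties arbitrarily. A blocker between a selected point and a point of $\ell$ is strictly nearer to $\ell$, so it is also selected. Hence all but at most $\binom s2$ points of $\ell$ see every selected point. For large $n$ this gives a $K_{s,t}$, a contradiction.
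\end{proof}

\noindent
The graphs in the families of order at most two make up the six infinite families of Ghosh and Roy \cite{gr}. They are planar, being subgraphs of the join of an edge and a path.

\begin{corollary}
On any fixed surface, all but finitely many of the embeddable PVGs belong to these six families, and are therefore planar.
\end{corollary}
\begin{proof}
By Euler's formula, $K_{3,t}$ does not embed in the surface for large $t$. Apply Theorem~\ref{char}(ii) with $s=3$.
\end{proof}

\begin{theorem}\label{alg}
Point visibility graphs can be recognized and reconstructed in $O(n+m)+d^{O(d)}$ time.
\end{theorem}
\begin{proof}
Suppose first that $n\le100d$. The signs of the coordinate differences and orientation determinants of $n$ labelled points determine whether the points are distinct, and if so, their visibility graph. List all sign vectors by Theorem~\ref{signs} and compare each with $G$. This takes $d^{O(d)}$ time and gives an embedding if there is one.

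Now let $n>100d$. Number the vertices of degree greater than $n/2$ as $1,\dots,k$, where $k\le2d$, and let $G'$ be the subgraph they induce. By Lemma~\ref{line}, we may reject $G$ unless the other vertices induce a path. Label each vertex of the path with its set of non-neighbours in $G'$, and let $W$ be the word of labels, read from either end. By Lemmas~\ref{line} and \ref{family}, $G$ is a PVG if and only if, for some pattern of order $k$ and some $J$,
\begin{enumerate}
\item[(a)] $G'=G_Q-\bigcup_{j\in J}X_j$, and
\item[(b)] $W$ has the form (\ref{word}) with the letters $H_j$, $j\notin J$, erased.
\end{enumerate}

Put $\rho=\binom k2$. Count the vertices with nonempty labels, and reject $G$ if there are more than $\rho$. Shorten every run of more than $\rho+1$ letters $\emptyset$ to length $\rho+1$. This does not affect (b). Indeed, at most $\rho$ letters of a run come from critical points, and the others come from gaps, where letters can be inserted or deleted freely. The shortened word has length $O(d^4)$ and is found in $O(n+m)+d^{O(1)}$ time.

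List the patterns of order $k$ by Lemma~\ref{list} (for $k\le1$ there is only one). Each pattern is tested as follows, without enumerating the sets $J$. The sets $X_j$ are pairwise disjoint. So either (a) cannot hold, or it prescribes whether $j\in J$ for each $j$ with $X_j\ne\emptyset$ and leaves the other indices free. Condition (b) then asks whether the shortened word matches a regular expression of length $O(d^2)$, in which each $H_j$ is compulsory, absent or optional. Dynamic programming decides this in $d^{O(1)}$ time, and finds a match if one exists.

For reconstruction, take the algebraic points $Q$ supplied with a successful pattern, and return the deleted letters to a gap used by their run. Occupy the critical points indexed by $J$, and space the other points of the path evenly in their gaps, using unit spacing in unbounded gaps. The description of $Q$ has size $d^{O(d)}$, and each point of $\ell$ is specified in terms of $Q$ by $O(\log n)$ bits.
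\end{proof}

\noindent
The algebraic coordinates in Theorem~\ref{alg} cannot be avoided, since some PVGs have no embedding with rational coordinates \cite{ch}.

\begin{corollary}
For every fixed $t$, recognition and reconstruction take linear time on graphs with no $K_{t,t}$ subgraph. In particular, this holds on every proper minor-closed class.
\end{corollary}
\begin{proof}
By Theorem~\ref{char}(ii), a sufficiently large PVG with no $K_{t,t}$ subgraph has at most $tn$ edges. Reject large inputs with more edges, and apply Theorem~\ref{alg} to the rest. The second statement follows because $K_{t,t}$ has a $K_t$ minor.
\end{proof}

\begin{corollary}\label{threshold}
Consider the recognition problem for graphs with at most $n\,\psi(n)$ edges.
\begin{enumerate}
\item[(i)] If $\psi(n)=O(\log n/\log\log n)$, it can be solved in polynomial time.
\item[(ii)] If $\psi(n)=\omega(\log n/\log\log n)$, it cannot be solved in polynomial time unless ETH fails.
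\end{enumerate}
\end{corollary}
\begin{proof}
In case (i), $d^{O(d)}=n^{O(1)}$, and Theorem~\ref{alg} applies. In case (ii), fix $\varepsilon>0$ and use Corollary~\ref{reduction}(ii) with $n=\lceil2^{\varepsilon N}\rceil$. The tripod has $d=O(N/\log N)=O(\log n/\log\log n)$, where the last constant depends on $\varepsilon$. So it has at most $n\,\psi(n)$ edges when $N$ is large. A polynomial time algorithm would therefore solve 3-colouring in $O(2^{a\varepsilon N})$ time, with $a$ independent of $\varepsilon$. For $\varepsilon<\varepsilon_0/a$ this contradicts ETH.
\end{proof}

\section{Concluding remarks}

Under ETH, the dependence of the recognition problem on the average degree is $d^{\Theta(d)}$. In terms of $n$ alone our bounds do not meet: the algorithm takes $2^{O(n\log n)}$ time, while Theorem~\ref{lower} excludes only $2^{o(n)}$ time. The logarithmic factor in our lower bound for $d$ uses $d^{1+\Omega(1)}$ points on one line, so closing this gap would need a different reduction.

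\medskip\noindent
Our hard instances are 6-colourable, and so contain no $K_7$. Hence excluding a fixed subgraph makes recognition linear when that subgraph is bipartite, and leaves it NP-hard when its chromatic number is at least seven. We do not know the complexity of recognition for graphs with no $K_5$, or with no $K_6$.

\section*{Appendix}

Here we prove Lemma~\ref{colour}. Storing many colours in one unknown is the grouping technique of \cite{cygan,traxler}. The additional difficulty is that all sums must lie in a range of length $\kappa^2$. This range is too short to give every pair of unknowns its own block of $q^2$ sums. We therefore first route the constraints through a fixed network, using the following classical fact (see \cite{benes}), and then give private blocks only to the constrained pairs.

\begin{lemma}\label{route}
Every permutation of a finite product $T_1\times\dots\times T_r$ is a composition of $2r-1$ permutations which change, in turn, only the coordinates $1,2,\dots,r,\dots,2,1$. They can be found in time polynomial in $r$ and the size of the product.
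\end{lemma}
\begin{proof}
The case $r=1$ is trivial. Otherwise, put $U=T_2\times\dots\times T_r$. Form a bipartite multigraph on two copies of $U$, with an edge $uu'$ for each element $(t,u)$ and its image $(t',u')$. It is $|T_1|$-regular, so by K\H{o}nig's theorem it has a proper edge colouring with colour set $T_1$, which can be found by repeated matching. If the edge has colour $c$, move the element as
\[
(t,u)\mapsto(c,u)\mapsto(c,u')\mapsto(t',u').
\]
Each of the three steps is a permutation. The middle step permutes $U$ for each fixed $c$, and we apply induction to all these permutations in parallel.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{colour}]
Add isolated vertices to $D$ so that its vertex set is $V=\{0,\dots,s-1\}^5\times\{1,\dots,b\}$. Split the edges greedily into seven matchings. Regard each matching as an involution of $V$, and write it as $\tau_{11}\circ\dots\circ\tau_1$ by Lemma~\ref{route}.

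\medskip\noindent
\emph{The network.} Take one copy of $V$ as layer 0, and for each matching take eleven further copies as its layers $1,\dots,11$. There are 78 layers in all. Their elements, called \emph{cells}, are to be coloured with three colours, subject to the following constraints for each matching.
\begin{enumerate}
\item For $1\le i\le11$ and $z\in V$, cell $z$ of layer $i-1$ and cell $\tau_i(z)$ of layer $i$ have the same colour.
\item If $z$ is covered by the matching, then cell $z$ of layer 11 and cell $z$ of layer 0 have different colours.
\end{enumerate}
These $O(bs^5)$ constraints can be satisfied if and only if $D$ is 3-colourable. Each of them joins an even layer to an odd layer.

Give the layers distinct identifiers $L\in\{0,\dots,77\}$. For $v\in\{0,\dots,s-1\}^5$, the \emph{group} $(L,v)$ consists of the $b$ cells of layer $L$ whose first five coordinates are $v$. A group is even or odd according to its layer, and two groups are \emph{linked} if a constraint joins them. For every even layer $L$ there is a set $I_L$ of two coordinates such that, whenever $(L,v)$ and $(L',v')$ are linked, $v$ and $v'$ agree outside $I_L$. For layer 0 this holds because every $\tau_1$ changes only the first coordinate. Any other even layer takes part in only two permutations.

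\medskip\noindent
\emph{The labels.} Assign the following vectors of ten integers to the even groups $(L,v)$ and the odd groups $(L',v')$, respectively:
\[
\big(L,\ 0,\ v,\ \|v\|^2,\ v|_{I_L}\big),\qquad \big(0,\ L',\ v',\ \|v'\|^2,\ 0,0\big).
\]
The squared norm is used as in Behrend's construction \cite{behrend}. We claim that the sum of the vectors of a linked pair differs from the sum for every other pair of an even and an odd group.

Let $(L,v),(L',v')$ be linked. A pair with the same sum lies in the same two layers, so it has the form $(L,w),(L',w')$. We have $w+w'=v+v'$ and $\|w\|^2+\|w'\|^2=\|v\|^2+\|v'\|^2$. By the parallelogram law, $\|w-w'\|=\|v-v'\|$. On $I_L$ we have $w=v$, and hence $w'=v'$. Since $v-v'$ vanishes outside $I_L$, the equality of norms forces $w-w'$ to vanish there too. So outside $I_L$ we have $w=w'=(v+v')/2=v=v'$. This proves the claim.

Read the vectors as integers in the mixed radix system with radices
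\[
78,\ 78,\ 2s,\ 2s,\ 2s,\ 2s,\ 2s,\ 10s^2,\ s,\ s .
\]
Adding the vectors of an even and an odd group causes no carry, so the claim also holds for these integers, which are $O(s^9)$. Put $q=3^b$, and multiply the integers by $2q^2\le2s$ to obtain the \emph{labels} of the groups. Let $P$ and $P'$ be the sets of labels of the even and the odd groups.

\medskip\noindent
\emph{The forbidden sums.} Number the colourings of each even group by $i=0,\dots,q-1$, and those of each odd group by $j=1,\dots,q$. A colouring of all cells then corresponds to a choice, through $x_\alpha=\alpha+i$ and $y_\beta=\beta+qj$. For each linked pair with labels $\alpha,\beta$, and each pair $(i,j)$ that violates a constraint between these two groups, put $\alpha+\beta+i+qj$ into $F$. So $|F|=O(q^2bs^5)$.

The labels are multiples of $2q^2$, and $0\le i+qj<2q^2$. Hence a sum $x_\alpha+y_\beta$ determines $\alpha+\beta$, $i$ and $j$. By the claim, it lies in $F$ if and only if the two groups are linked and their colourings violate a constraint. So the solutions correspond exactly to the colourings satisfying all constraints.

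Finally, there are $78s^5$ groups, and all elements of $P\cup P'\cup F$ are $O(s^{10})$. So we can take $\kappa=cs^5$ for a sufficiently large absolute integer constant $c$.
\end{proof}

\end{document}
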